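\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of the structure theorem for symmetric Hermitian
modular forms of degree $2$ with integral Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kikuta has given 24 generators for the ring of symmetric Hermitian modular
forms of degree 2 over $\Q(i)$ with integral Fourier coefficients, and has
shown that fewer do not suffice. We give a simpler proof, for the same 24
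forms. After division by a power of the Eisenstein series of weight 4, a
form becomes a polynomial in 4 variables, and the form is integral exactly
when the polynomial is. One differential identity then yields both
generation and minimality. The proof uses no Siegel modular forms and no
rank computations, and its calculations can be checked by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

For even $k\ge0$, let $M_k$ be the group of symmetric Hermitian modular
forms of degree 2 over $\Q(i)$, of weight $k$ and character $\det^{k/2}$,
whose Fourier coefficients are integers. Put
\[
 B=\bigoplus_{m\ge0}M_{2m},\qquad A_{\mathrm H}=\bigoplus_{m\ge0}M_{4m}.
\]
Kikuta~\cite{K1} found a finite set of generators of $A_{\mathrm H}$, and
Kurihara showed that 11 of them are enough (see
\cite[Proposition~4.1]{K2}). The whole ring $B$ was then determined by
Kikuta~\cite[Theorem~1.1]{K2}. This paper gives a new proof of that
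theorem, Kurihara's part included.

\medskip\noindent\textit{Notation for the generators.}
We keep the names and definitions of \cite{K2}, which are recalled in
Sections~\ref{sec:basic} and~\ref{sec:def}. The first subscript of a
named form is its weight.

\begin{Thm}[Kikuta]\label{thm:main}
The forms in
\begin{align*}
 \mathcal G_0&=\{H_4,H_8,H_{12},I_{12},H_{16},H_{20},H_{24},H_{28},
                 H_{36},H_{40},H_{48}\},\\
 \mathcal G_2&=\{K_6,K_{10},K_{14},K_{18},K_{22},K_{26},K_{30},L_{30},
                 K_{34},K_{38},K_{42},K_{46},K_{50}\}
\end{align*}
have integral Fourier coefficients, and
\[
 A_{\mathrm H}=\Z[\mathcal G_0],\qquad
 \bigoplus_{k\equiv2\ (4)}M_k=\sum_{g\in\mathcal G_2}A_{\mathrm H}\,g .
\]
Thus these 24 forms generate the $\Z$-algebra $B$. No set of fewer than 24
elements, homogeneous or not, generates $B$.
\end{Thm}

The proof in \cite{K2} restricts forms to the Siegel half-space. It uses
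Igusa's structure theorem over $\Z$ \cite{Igusa}, Kurihara's reduction in
weights divisible by 4, and a study of the obstruction to lifting in the
other weights. Minimality comes from the ranks of matrices in 22 weights,
with up to 80 columns.

We need none of these steps. We attach to each form a polynomial in 4
variables $u,t,s,z$ which detects integrality
(Proposition~\ref{prop:criterion}). At $u=0$, the top two homogeneous parts
of this polynomial satisfy
\[
 12f_2=(2t\,\partial_s+s\,\partial_z)f_0 .
\]
This restricts the possible leading terms, and the 24 forms produce every
leading term that it allows. The same identity shows that the leading
coefficient of a generator is too small 2-adically to come from products.
The only facts on modular forms that we quote are the structure of
$B\otimes\Q$, the integrality and first terms of its 5 generators, and the
congruences in weights 4, 6 and 16. They are stated in
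Section~\ref{sec:basic}, and \cite{K2} starts from the same published
results.

Several ideas are borrowed. Our variables refine the substitution in 5
series by which integrality is proved in \cite{K1,K2}. Normalizing $H_4$ to
1 removes one series; this is suggested by the Weierstrass equation
$Y^2+XY=X^3+u$, for which $c_4=1$ and $c_6=-1-864u$. The induction is
modelled on the work of Gritsenko \cite[Theorem~1.9]{G} and of Gritsenko and
Wang \cite[\S3]{GW} on integral weak Jacobi forms. They match $q^0$-terms
and divide by the discriminant, and both the number $12/\gcd(12,c)$ and
the combination of indices 3 and 4 occur there. Cancelling leading terms
is the usual method of subalgebra bases \cite{RS}.

Section~\ref{sec:prelim} introduces the 4 variables.
Section~\ref{sec:forms} proves that the generators are integral and lists
their leading terms. Generation is proved in Section~\ref{sec:generation},
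and minimality in Section~\ref{sec:minimality}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian modular forms and their Fourier expansions}

The forms of even weight $k$ considered here are the holomorphic functions
$F$ on $\{Z\in\C^{2\times2}\mid (Z-{}^t\overline Z)/2i>0\}$ such that
$F({}^tZ)=F(Z)$ and
\[
 F\bigl((\alpha Z+\beta)(\gamma Z+\delta)^{-1}\bigr)
 =\det(M)^{k/2}\det(\gamma Z+\delta)^kF(Z)
\]
for all
$M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)
\in\mathrm U(2,2;\Z[i])$. Put
\[
 q_j=e^{2\pi iZ_{jj}},\qquad \zeta_1=e^{\pi i(Z_{12}+Z_{21})},\qquad
 \zeta_2=e^{\pi(Z_{12}-Z_{21})}.
\]
The Fourier expansion of $F$ is a series in the monomials
$q_1^mq_2^n\zeta_1^{r_1}\zeta_2^{r_2}$ with $m,n\ge0$ and
$r_1^2+r_2^2\le4mn$. We call $m+n$ the degree of such a monomial. We call
$F$ integral if its expansion lies in
\[
 \mathcal R=\Z[\zeta_1^{\pm1},\zeta_2^{\pm1}][[q_1,q_2]].
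\]
We set $M_k=0$ for $k<0$.

\subsection{The 5 basic forms}\label{sec:basic}

Let $E_k$ be the Hermitian Eisenstein series with constant term 1; for
$k=4$ it is the Maa{\ss} lift of \cite{Krieg}. The basic forms are
$H_4=E_4$, $K_6=E_6$ and
\begin{gather*}
 H_8=\frac{61(E_4^2-E_8)}{2^{10}3^25^2},\qquad
 K_{10}=\frac{277(E_4E_6-E_{10})}{2^93^35^27},\\
 H_{12}=\frac{19\cdot2659\,(441E_4^3+250E_6^2-691E_{12})
              -2^93^45^27^2\cdot6791\,E_4H_8}{2^{11}3^75^37^2\cdot73}.
\end{gather*}
We quote two published results.

\begin{Thm}[\cite{DK,KN}; see {\cite[Theorem~2.6]{K1}}]\label{thm:Q}
The 5 basic forms are integral and algebraically independent, and
$B\otimes\Q=\Q[H_4,K_6,H_8,K_{10},H_{12}]$.
\end{Thm}

\begin{Lem}[{\cite[Lemmas~3.2 and~3.4]{K1}}]\label{lem:cong}
We have $H_4=1+48S$ and $K_6=1+72S+864U$ with $S,U\in\mathcal R$. The form
\[
 H_{16}=(6H_4H_{12}-K_6K_{10}+H_4^2H_8)/72,
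\]
called $I_{16}$ in \cite{K1}, is integral.
\end{Lem}

Put $x=\zeta_1+\zeta_1^{-1}-2$ and $y=\zeta_2+\zeta_2^{-1}-2$. The formula
for the Fourier coefficients of $E_k$ (\cite{Krieg}; see
\cite[Theorem~2.1]{K1}) gives, up to terms of higher degree,
\begin{equation}\label{eq:first}
\begin{gathered}
 H_4=1+240(q_1+q_2)+\cdots,\qquad K_6=1-504(q_1+q_2)+\cdots,\\
 H_8=q_1q_2\,xy+\cdots,\qquad K_{10}=q_1q_2(xy+6x+6y)+\cdots,\\
 H_{12}=q_1q_2(x+y+12)+\cdots.
\end{gathered}
\end{equation}

\subsection{The polynomial attached to a form}\label{sec:poly}

Since $S$ has no term of degree 0, iterating $w=S-12w^2$ gives a solution
$w\in\mathcal R$ with no term of degree 0. Then $\lambda=1+24w$ is a unit
of $\mathcal R$, and
\[
 \lambda^2=H_4,\qquad \lambda^3\equiv1+72w\equiv K_6\pmod{864}.
\]
For a form $F$ of weight $k$ put $F^*=F/\lambda^{k/2}$. The map
$F\mapsto F^*$ is multiplicative, and $F$ is integral if and only if
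$F^*\in\mathcal R$. Define 4 elements of $\mathcal R$ by
\[
 u=(K_6^*-1)/864,\qquad t=H_8^*,\qquad z=H_{16}^*+12uK_{10}^*,\qquad
 s=H_{12}^*-12z .
\]
The definition of $H_{16}$ says that $72z=6H_{12}^*-K_{10}^*+t$. Therefore
\begin{equation}\label{eq:star}
 H_4^*=1,\quad K_6^*=1+864u,\quad H_8^*=t,\quad
 K_{10}^*=t+6s,\quad H_{12}^*=s+12z .
\end{equation}

\begin{Prop}\label{prop:criterion}
For $F\in M_k\otimes\Q$, the series $F^*$ is in a unique way a polynomial
in $u,t,s,z$ over $\Q$. We have $F\in M_k$ if and only if this polynomial
has integer coefficients.
\end{Prop}

\begin{proof}
The polynomial exists by Theorem~\ref{thm:Q} and \eqref{eq:star}. By
\eqref{eq:first} and \eqref{eq:star}, the parts of lowest degree of
$u,z,s,t$ are
\[
 -(q_1+q_2),\qquad q_1q_2,\qquad q_1q_2(x+y),\qquad q_1q_2\,xy .
\]
For every prime $\ell$ these are algebraically independent over $\F_\ell$,
because $q_1,q_2,x,y$ are. Hence $u,z,s,t$ are also independent modulo
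$\ell$: if we give them degrees $1,2,2,2$, the lowest part of a relation
would be a relation among the displayed elements. In particular they are
independent over $\Q$, which gives uniqueness.

If the polynomial has integer coefficients, then $F^*\in\mathcal R$.
Conversely, let $F^*\in\mathcal R$, and let $N$ be the least common
denominator of the coefficients of the polynomial. If a prime $\ell$
divided $N$, then $NF^*$ would give a nonzero relation among $u,t,s,z$
modulo $\ell$. So $N=1$.
\end{proof}

\section{Construction, integrality and leading terms of the generators}
\label{sec:forms}

\subsection{Defining formulas}\label{sec:def}

The following definitions are those of \cite[\S3.1]{K2}; the forms named
$J$ are auxiliary. An arrow shows the polynomial $F^*$. We abbreviate
\[
 p=t+6s,\qquad h=s+12z,\qquad r=h-3u^2 .
\]
Each line follows by substituting \eqref{eq:star} and the lines above it.
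The identity $(pf-tg)/6=sf+t(f-g)/6$ shortens several of them.
\begin{align*}
 J_{12}&=(H_4^3-K_6^2)/1728 &&\mapsto -u-432u^2,\\
 I_{12}&=J_{12}+144H_{12} &&\mapsto -u+144r,\\
 K_{14}&=(H_4K_{10}-K_6H_8)/6 &&\mapsto s-144ut,\\
 J_{16}&=(K_6K_{10}-H_4^2H_8)/6 &&\mapsto s+144up,\\
 H_{16}&=(H_4H_{12}-J_{16})/12 &&\mapsto z-12up,\\
 K_{18}&=(K_6H_{12}-H_4K_{14})/12 &&\mapsto z+12up+864uz,\\
 H_{20}&=(K_{10}^2-H_4H_8^2-12H_8H_{12})/36 &&\mapsto s^2-4tz,\\
 K_{22}&=(K_{10}H_{12}-H_8K_{14})/6 &&\mapsto sh+2tz+24ut^2,\\
 H_{24}&=(H_{12}^2-H_4H_{20}-4H_8H_{16})/24 &&\mapsto 6z^2+sz+2utp,\\
 K_{26}&=(K_{10}H_{16}-H_8K_{18})/6 &&\mapsto sz-2up(p+t)-144utz,\\
 J_{28}&=(K_{10}K_{18}-H_4H_8H_{16})/6 &&\mapsto sz+2up(p+t)+144upz,\\
 H_{28}&=(H_4H_{24}-J_{28}-2H_8^2I_{12})/6
        &&\mapsto z^2-24upz-4us(t+3s)-48t^2r,\\
 K_{30}&=(K_6H_{24}-K_{14}H_{16}+2H_8K_{10}I_{12})/6
        &&\mapsto (1+864u)z^2+24upz+2usp+48tpr,\\
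 L_{30}&=(K_{10}H_{20}-H_8K_{22})/6 &&\mapsto s^3-6tsz-t^2z-4ut^3,\\
 K_{34}&=(K_{10}H_{24}-H_8K_{26})/6
        &&\mapsto sH_{24}^*+t\bigl(z^2+up(t+2s)+24utz\bigr),\\
 K_{38}&=(K_{10}H_{28}-H_8K_{30})/6 &&\mapsto sH_{28}^*-tW,\\
 J_{40,1}&=(K_{10}K_{30}-H_4H_8H_{28})/6 &&\mapsto sK_{30}^*+tW,
\end{align*}
where
\[
 W=(K_{30}^*-H_{28}^*)/6=144uz^2+8upz+us(t+4s)+16t(t+3s)r .
\]
Next, $hH_{24}^*-H_{16}^*H_{20}^*=72z^3+18sz^2+4tz^2+2usp^2-24utpz$.
Adding $-4tH_{28}^*+6t^3h$ gives a multiple of 18, and we obtain
\begin{align*}
 H_{36}&=(H_{12}H_{24}-H_{16}H_{20}+14H_8H_{28}+6H_8^3H_{12})/18\\*
 &\mapsto 4z^3+sz^2+4utpz+us(t+2s)^2+t^3(11h-32u^2)+tH_{28}^* .
\end{align*}
For the last 5 generators we shall not need the whole polynomial. They are
\begin{align*}
 H_{40}&=(H_4H_{36}-J_{40,1}-H_4H_8H_{28}+H_8^3J_{16}+2H_8I_{12}H_{20})/4,\\
 K_{42}&=(H_{12}K_{30}-K_{14}H_{28}-6H_8I_{12}K_{22})/12,\\
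 K_{46}&=(K_{10}H_{36}-H_8J_{38})/2,\\
 H_{48}&=(H_{12}H_{36}-H_{24}^2)/4-H_8J_{40,2}/8,\\
 K_{50}&=\bigl(K_{10}H_{40}-H_8(3J_{42,2}-2J_{42,3})\bigr)/6,
\end{align*}
where
\begin{align*}
 J_{38}&=H_8^3K_{14}+H_8K_{30}+K_{38},\\
 J_{40,2}&=H_{12}H_{28}-H_{16}H_{24}+2H_{40}+2J_{40,1}+2J_{40,3},\\
 J_{40,3}&=2H_8K_{10}^2H_{12}-H_4H_8^2H_{20}-H_4H_8^3H_{12}
           +2H_8I_{12}H_{20}+H_8^2H_{12}I_{12}-H_8^3H_{16},\\
 J_{42,2}&=K_{10}^3H_{12}+H_8^3K_{18}+K_{42},\\
 J_{42,3}&=K_6H_{36}-H_{12}K_{30}-H_8H_{16}K_{18}.
\end{align*}

\subsection{Integral Fourier coefficients}

\begin{Lem}\label{lem:integral}
All forms in $\mathcal G_0\cup\mathcal G_2$ are integral.
\end{Lem}

\begin{proof}
The polynomials displayed above have integer coefficients, so only the
last 5 generators remain. In this proof we omit the stars and compute in
$\Z[u,t,s,z]$.

\smallskip\noindent\textit{Weights 40 and 42.}
Modulo 16 we have $J_{16}\equiv s$, $I_{12}\equiv-u$ and
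\[
 J_{40,1}\equiv sz^2+8utz(t+s)+us(t^2+6ts+12s^2).
\]
Together with the formula for $H_{36}$, this gives
\[
 4H_{40}\equiv4\bigl(z^3+ut^2z-us^2(t+2s)+t^3(z-s)\bigr)\pmod{16}.
\]
Modulo 24 we have
\begin{align*}
 12K_{42}&\equiv h(z^2+2usp)-s\bigl(z^2-4us(t+3s)\bigr)+6ut(s^2+2tz)\\*
         &\equiv12(z^3+ut^2z+us^2t).
\end{align*}
So both forms are integral, and we know $H_{40}$ modulo 4 and $K_{42}$
modulo 2.

\smallskip\noindent\textit{Weights 46 and 50.}
Modulo 2 we have
\[
 H_{36}\equiv sz^2+ust^2+t^3s+tz^2\equiv J_{38},\qquad
 H_{40}\equiv K_{42}+t^3(s+z)\equiv J_{42,2}.
\]
Modulo 3 we have $H_{28}\equiv z^2-ust$ and
$W\equiv ust+t^2s+uH_{20}$. The definitions then give
\[
 H_{40}-J_{42,3}\equiv t\,(z^2-H_{28}-W+t^2s+uH_{20})\equiv0\pmod3 .
\]
Hence $H_{40}\equiv3J_{42,2}-2J_{42,3}\pmod6$. Since $p\equiv t\pmod6$,
both $K_{46}$ and $K_{50}$ are integral.

\smallskip\noindent\textit{Weight 48.}
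Modulo 8 the summands of $J_{40,2}$ are
\begin{align*}
 hH_{28}-H_{16}H_{24}&\equiv-2z^3-2ut^2z+4us^2t+4us^3,\\
 2H_{40}&\equiv2z^3+2ut^2z-2us^2t+4us^3+2t^3(z-s),\\
 2J_{40,1}&\equiv2sz^2+2ust^2+4us^2t,\\
 2J_{40,3}&\equiv2t^3(s-z)-2t^2s^2-2ust^2+4us^2t .
\end{align*}
Their sum is congruent to $2v$, where $v=sz^2+us^2t-t^2s^2$. Modulo 4,
\[
 hH_{36}-H_{24}^2\equiv s(sz^2+ust^2-t^3s+tz^2)-s^2z^2=tv .
\]
Thus $8H_{48}\equiv2tv-2tv=0\pmod8$.
\end{proof}

\subsection{Leading terms of the generators}\label{sec:leading}

For $F\in M_k$ put $\overline F=F^*|_{u=0}\in\Z[t,s,z]$, and write $[\mu]F$
for the coefficient of a monomial $\mu=t^as^bz^c$ in $\overline F$. The
\emph{defect} of $\mu$ in weight $k$ is the even integer
\[
 e=k-8a-10b-12c .
\]
If $\overline F\ne0$, the \emph{leading term} of $F$ is the nonzero term
of $\overline F$ for which $(a,b,c)$ is lexicographically smallest. When
forms are multiplied, leading terms multiply and defects add.

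Setting $u=t=0$ in Section~\ref{sec:def} gives the following table. The
form in row $(b,e)$ and column $c$ has leading monomial $s^bz^c$, of
defect $e$.
\begin{equation}\label{eq:table}
\begin{array}{c|llll}
 (b,e)&c=0&c=1&c=2&c=3\\ \hline
 (0,0)&1:1&H_{12}:12z+s&H_{24}:6z^2+sz&H_{36}:4z^3+sz^2\\
 (1,0)&K_{10}:6s&K_{22}:12sz+s^2&K_{34}:6sz^2+s^2z&K_{46}:12sz^3+3s^2z^2\\
 (0,4)&H_4:1&H_{16}:z&H_{28}:z^2&H_{40}:z^3\\
 (1,4)&K_{14}:s&K_{26}:sz&K_{38}:sz^2&K_{50}:sz^3\\
 (0,6)&K_6:1&K_{18}:z&K_{30}:z^2&K_{42}:z^3
\end{array}
\end{equation}
We add a sixth row $(1,6)$, consisting of the elements
\[
 H_4H_{12}-12H_{16},\quad H_4H_{24}-6H_{28},\quad
 H_4H_{36}-4H_{40},\quad 2H_{24}H_{28}-H_{12}H_{40}
\]
of $\Z[\mathcal G_0]$. Their values at $u=t=0$ are $s,sz,sz^2,sz^3$.
Apart from $I_{12}$, 4 generators are missing from the table. Their leading
terms, all of defect 0, are
\begin{equation}\label{eq:others}
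 H_8:t,\qquad H_{20}:s^2,\qquad L_{30}:s^3,\qquad H_{48}:3z^4 .
\end{equation}

\section{Generation in every even weight}\label{sec:generation}

\subsection{The divisibility conditions}

\begin{Lem}\label{lem:identity}
Let $F\in M_k$, and let $f_e$ be the sum of the terms of $\overline F$ of
defect $e$. Then $f_e=0$ for $e<0$, and
\[
 12f_2=(2t\,\partial_s+s\,\partial_z)f_0 .
\]
\end{Lem}

\begin{proof}
By \eqref{eq:star}, the forms $H_4,K_6,H_8,K_{10},H_{12}$ have no terms of
negative defect, and their pairs $(f_0,f_2)$ are
\[
 (0,0),\qquad(0,0),\qquad(t,0),\qquad(6s,t),\qquad(12z,s).
\]
Each pair satisfies the identity. The pair of a product is
$(f_0g_0,\,f_0g_2+f_2g_0)$, so the identity passes to products by the
Leibniz rule. It is also linear, and Theorem~\ref{thm:Q} finishes the
proof.
\end{proof}

For $\mu=t^as^bz^c$ put
\[
 n(\mu)=\begin{cases}12/\gcd(12,c),&b\ne1,\\ 12/\gcd(2,c),&b=1.\end{cases}
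\]
Every leading term of defect 0 in \eqref{eq:table} and \eqref{eq:others}
has the form $n(\mu)\mu$.

\begin{Cor}\label{cor:div}
Let $F\in M_k$ and $\mu=t^as^bz^c$. Suppose that $t^a$ divides
$\overline F$, as is always the case for $a=0$.
\begin{enumerate}
\item[\upshape(i)] If $\mu$ has defect 0, then $n(\mu)$ divides $[\mu]F$.
\item[\upshape(ii)] If $\mu$ has defect 2 and occurs in $\overline F$, then
$b\ge1$ and $t^as^{b-1}z^{c+1}$ occurs too.
\end{enumerate}
\end{Cor}

\begin{proof}
For a monomial $t^is^jz^l$ of defect 2, Lemma~\ref{lem:identity} reads
\[
 12\,[t^is^jz^l]F=2(j+1)\,[t^{i-1}s^{j+1}z^l]F+(l+1)\,[t^is^{j-1}z^{l+1}]F ,
\]
where a term with a negative exponent is zero. For $i=a$ the first term on
the right vanishes, and (ii) follows.

Let $\mu$ have defect 0. Then $12\mid c\,[\mu]F$; this is trivial for
$c=0$, and otherwise we take $(i,j,l)=(a,b+1,c-1)$. If $b=1$, taking
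$(i,j,l)=(a+1,0,c)$ gives also $12\mid2\,[\mu]F$. This proves (i).
\end{proof}

\subsection{Constructing forms with a given leading term}

Consider the graded $\Z[\mathcal G_0]$-module
\[
 C=\Z[\mathcal G_0]+\sum_{g\in\mathcal G_2}\Z[\mathcal G_0]\,g .
\]
By Lemma~\ref{lem:integral}, it is contained in $B$.

\begin{Lem}\label{lem:realize}
Let $\mu=t^as^bz^c$ have defect $e$ in the even weight $k$. If $e=0$, some
form of weight $k$ in $C$ has leading term $n(\mu)\mu$. If $e\ge4$, some
form of weight $k$ in $C$ has leading term $\mu$.
\end{Lem}

\begin{proof}
First let $a=0$, and let $(b,e)$ be one of the 6 rows of
Section~\ref{sec:leading}. Write $\nu_c$ for the required coefficient of
$s^bz^c$. It divides 12, its 2-part depends only on $c\bmod4$, and its
3-part depends only on $c\bmod3$. The entries $R_0,\dots,R_3$ of the row
settle $c\le3$. In general write $c=4i+c'=3j+c''$ with $0\le c'<4$ and
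$0\le c''<3$. The forms
\[
 R_{c'}H_{48}^{\,i},\qquad R_{c''}H_{36}^{\,j}
\]
lie in $C$, have weight $k$, and have leading terms $3^i\nu_{c'}\mu$ and
$4^j\nu_{c''}\mu$. The first coefficient has the same 2-part as $\nu_c$,
the second has the same 3-part, and no other prime divides either. So
their greatest common divisor divides $\nu_c$, and an integral combination
of the two forms has leading term $\nu_c\mu$.

For the row $(0,0)$ the resulting forms lie in $\Z[\mathcal G_0]$. Their
products with $L_{30}$ therefore lie in $C$, and settle $(b,e)=(3,0)$.

Finally, multiplication by $H_8$, $H_{20}$ or $H_4$ preserves $C$ and the
leading coefficient. It raises $a$ by 1, $b$ by 2 or $e$ by 4,
respectively. In this way every case with $e\ge4$ comes from a row with
$e\in\{4,6\}$. A case with $e=0$ comes from $(1,0)$ if $b=1$, and from
$(0,0)$ or $(3,0)$ otherwise.
\end{proof}

\subsection{Completing generation by induction}

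\begin{Lem}\label{lem:kernel}
If $F\in M_k$ and $\overline F=0$, then $F\in J_{12}M_{k-12}$.
\end{Lem}

\begin{proof}
Write $F=\sum P_{abc}(H_4,K_6)\,H_8^aK_{10}^bH_{12}^c$ with isobaric
rational polynomials $P_{abc}$. Since $t$, $t+6s$, $s+12z$ are
algebraically independent, $\overline F=0$ gives $P_{abc}(1,1)=0$. Any two
monomials in $H_4,K_6$ of the same weight are congruent modulo
$H_4^3-K_6^2$. Hence $F=J_{12}G$ with $G\in M_{k-12}\otimes\Q$. Now
$F^*=-u(1+432u)G^*$, so $G$ is integral by Gauss's lemma and
Proposition~\ref{prop:criterion}.
\end{proof}

We show that $M_k\subset C$ by induction on $k$. Let $F\in M_k$. If
$\overline F\ne0$, let $\mu=t^as^bz^c$ be its leading monomial. Then $t^a$
divides $\overline F$. By Lemma~\ref{lem:identity} and
Corollary~\ref{cor:div}, either $\mu$ has defect at least 4, or it has
defect 0 and $n(\mu)\mid[\mu]F$. By Lemma~\ref{lem:realize} we can cancel
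the leading term by subtracting a form of weight $k$ in $C$.

Each such step raises the leading monomial, and only finitely many
monomials have nonnegative defect in weight $k$. We may therefore assume
that $\overline F=0$. Then $F=J_{12}G$ with $G\in M_{k-12}$, and $G\in C$
by induction. As $J_{12}=I_{12}-144H_{12}\in\Z[\mathcal G_0]$, we get
$F\in C$.

Thus $B=C$. Separating the weights modulo 4 gives the two equalities in
Theorem~\ref{thm:main}.

\section{Minimality}\label{sec:minimality}

To each generator $g$, of weight $k$, we attach a homomorphism
$\varphi_g\colon M_k\to\Z$ with $\varphi_g(g)=1$. If $g\ne I_{12}$ has
leading term $\nu\mu$, put
\[
 \varphi_g(F)=[\mu]F/\nu .
\]
This is an integer: if $\nu\ne1$, then $\mu$ is prime to $t$, has defect 0
and has $n(\mu)=\nu$, so Corollary~\ref{cor:div}(i) applies. Let
$-\varphi_{I_{12}}(F)$ be the coefficient of the monomial $u$ in $F^*$.

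\begin{Lem}\label{lem:even}
If $F_1,F_2$ are integral forms whose weights are positive and add up to
the weight of $g$, then $\varphi_g(F_1F_2)$ is even.
\end{Lem}

\begin{proof}
For $g=I_{12}$, Section~\ref{sec:generation} shows that $F_1F_2$ is an
integral combination of $H_4^3$, $H_4H_8$ and $K_6^2$. On these
$\varphi_g$ takes the values $0$, $0$ and $-1728$.

Otherwise let $\nu\mu$ be the leading term of $g$, of defect $e$. We have
\[
 [\mu](F_1F_2)=\sum_{\mu_1\mu_2=\mu}[\mu_1]F_1\cdot[\mu_2]F_2 ,
\]
and we show that $2\nu$ divides each nonzero summand. In such a summand,
let $e_i$ be the defect of $\mu_i$ in the weight of $F_i$. Then $e_i\ge0$
and $e_1+e_2=e$. Since the weights are positive, $e_i=0$ implies
$\mu_i\ne1$.

Suppose that $e=4$ or $6$, so that $\nu=1$. By
Corollary~\ref{cor:div}(ii), no monomial $z^c$ with $c\ge0$ occurs with
defect 2. By \eqref{eq:table}, at least one $\mu_i$ is of this form if
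$e=4$, and both are if $e=6$. In either case some $e_i$ must be 0. The
corresponding $\mu_i$ is one of $z,z^2,z^3,s,sz,sz^2,sz^3$. For each of
these $n(\mu_i)$ is even, and Corollary~\ref{cor:div}(i) shows that the
summand is even.

Suppose that $e=0$. Then $e_1=e_2=0$, so both $\mu_i$ differ from 1, and
there is no summand for $\mu=t,s,z$. In the other cases
$n(\mu_1)n(\mu_2)$ divides the summand by Corollary~\ref{cor:div}(i). The
possible values are
\[
\begin{array}{c|cccccccc}
 \mu&z^2&z^3&z^4&sz&sz^2&sz^3&s^2&s^3\\ \hline
 \nu&6&4&3&12&6&12&1&1\\
 n(\mu_1)n(\mu_2)&144&72&36,\,48&72&36,\,144&24,\,72&36&6
\end{array}
\]
and each is a multiple of $2\nu$.
\end{proof}

Let $B_+=\bigoplus_{k>0}M_k$, and extend each $\varphi_g$ by zero to the
other weights. By Lemma~\ref{lem:even}, the 24 maps $\varphi_g$ induce a
homomorphism
\[
 \Phi\colon B_+/B_+^2\longrightarrow\F_2^{24}.
\]
Only the weights 12 and 30 contain two generators, and there
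\[
 \varphi_{I_{12}}(H_{12})=0,\qquad\varphi_{H_{12}}(I_{12})=144,\qquad
 \varphi_{K_{30}}(L_{30})=\varphi_{L_{30}}(K_{30})=0 .
\]
So $\Phi$ sends the 24 generators to the standard basis, and is
surjective.

Take any set of algebra generators of $B$, and subtract from each its
component in $M_0=\Z$. The resulting elements generate the abelian group
$B_+/B_+^2$, so their images span $\F_2^{24}$. There are therefore at
least 24 of them, and Theorem~\ref{thm:main} is proved.\hfill\qedsymbol

\begin{Rem}[Fourier expansions modulo 2 and 3]
Since $\lambda\equiv1\pmod{12}$, every integral form $F$ satisfies
$F\equiv F^*\pmod{12}$. In particular
$(H_8,H_{12},I_{12},H_{16})\equiv(t,s,-u,z)\pmod{12}$.
Proposition~\ref{prop:criterion} and its proof now show that the Fourier
expansions of $B$ modulo 2, or modulo 3, form a polynomial ring in these 4
forms. This recovers \cite[Corollary~6.2]{K2}.
\end{Rem}

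\end{document}
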